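# A short proof of the characterization of the uncertainty region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohari, Yang and Jaggi determined the possible rates of $H(K)$, $H(K|X^n)$, $H(K|Y^n)$ and $H(K|X^n,Y^n)$ for an i.i.d. source $(X,Y)$. We give a short, self-contained proof of their theorem. The converse places each entropy vector between two explicit points of the claimed region. Achievability consists of two random maps, each analysed by Jensen's inequality. No coding theorem, typical sequence, error probability or duality argument is used.

## 1. The theorem

Let $W=(X,Y)$ have law $p$ on a finite alphabet $\mathcal W=\mathcal X\times\mathcal Y$, as in [1]. Let $W^n$ consist of $n$ independent copies of $W$. Logarithms are binary, and $\wedge,\vee$ denote minimum and maximum. Put
$$a=H(Y|X),\qquad b=H(X|Y),\qquad \mathbf 1=(1,1,1,1).$$

The letter $Z$ always ranges over four variables, in this order: a constant, $X$, $Y$, $W$. For a discrete variable $K$ of finite entropy, jointly distributed with $W^n$, put
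$$u_n(K)=\tfrac1n\big(H(K|Z^n)\big)_Z=\tfrac1n\big(H(K),\,H(K|X^n),\,H(K|Y^n),\,H(K|W^n)\big).$$
The *uncertainty region* $U$ is the closure of the set of all these vectors, over all $n$ and $K$.

For a finite-valued variable $E$ jointly distributed with $W$, put
$$\phi(E)=\big(I(E;W|Z)\big)_Z=\big(I(E;X,Y),\,I(E;Y|X),\,I(E;X|Y),\,0\big).$$
Let $S$ be the set of all $\phi(E)$, and let
$$P=\{(a,a,0,0),\ (b,0,b,0)\}\ \cup\ \{(f,\,f\wedge a,\,f\wedge b,\,0):0\le f\le a\vee b\}.$$

**Theorem** ([1, Theorem 1]). *With $C=\operatorname{conv}(S\cup P)$,*
$$U=C+\{c\mathbf 1:c\ge0\}.$$

The four families in [1] are $S$ and the three parts of $P$, each translated by all $c\mathbf 1$. The right side is therefore exactly their convex hull, with no closure taken.

## 2. Previous work and what is new

**The original proof** [1] has three parts.

- It obtains $S\subseteq U$ by quoting a form of the Ahlswede–Körner lemma (see [4, 5] for this lemma). A recent paper still describes the proof of that lemma as "quite involved" [6].
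- It obtains $P\subseteq U$ from the Slepian–Wolf theorem, Fano's inequality and a two-case XOR construction.
- It proves the converse by maximizing every linear functional over $U$. This uses the quoted lemma again, followed by eight sign cases, several with subcases.

**The closest later result** I know is due to Li and El Gamal [2, Proposition 4]. They describe the limiting region of $\frac1n\big(I(K;X^n),I(K;Y^n),I(K;W^n)\big)$ by way of a coding theorem with five rates and eleven inequalities. Matveev and Romashchenko [3] study an equivalent three-dimensional region, and point to Slepian–Wolf coding for its asymptotic vertices. These regions do not record $H(K|W^n)$. To deduce the theorem from them, one still needs the inclusion $S\subseteq U$.

**What is new here is the proof**, which simplifies all three parts.

| Part | In [1] | Here |
|---|---|---|
| Converse | Duality, a quoted lemma, eight sign cases | One point above and one point below |
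| $P\subseteq U$ | Slepian–Wolf, Fano, two XOR constructions | One collision estimate |
| $S\subseteq U$ | Quoted | Proved, by the one-line estimate (4) |

Beyond basic entropy identities and inequalities, the proof uses four textbook facts: Jensen's inequality, the weak law of large numbers, the law of the minimum of independent exponentials, and compactness of the convex hull of a compact set in $\mathbb R^d$.

**Credit for ingredients.** The facts in Section 3 and the auxiliary variable in Section 4 are standard, and the latter appears in [1]. The segments in the converse are those visible in the formula of [2]. Lemma 1 is random binning [10], analysed through collisions as in privacy amplification [11]; compare the truncations in [5].

The random map in Lemma 2 is the exponential representation of Li and El Gamal [7]. Their strong functional representation lemma (sharpened in [8]) would also imply Lemma 2. We avoid that lemma and its analysis of the index of the selected point. Instead we use a selection-bias argument of Donsker–Varadhan type, in the spirit of Russo and Zou [9]. None of these papers' results is assumed below.

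## 3. Two routine facts

**(A) $S$ is compact and convex. Hence $C$ is compact.**

For a law $q$ on $\mathcal W$, let $g(q)=(H_q(W|Z))_Z$. The map $g$ is continuous, so the convex hull $G$ of its graph is compact. Choosing $E$ amounts to writing $p$ as a mixture $\sum_e\lambda_eq_e$ of conditional laws, and then $\phi(E)=g(p)-\sum_e\lambda_e g(q_e)$. Thus
$$S=\{g(p)-y:(p,y)\in G\},$$
which is compact and convex. Allowing $E$ an infinite alphabet does not enlarge $S$, because $G$ contains the mean of every probability measure on $G$.

**(B) $U$ is convex, and $U+c\mathbf 1\subseteq U$ for $c\ge0$.**

Take $u=u_n(K)$ and $u'=u_{n'}(K')$. Concatenating $in'$ independent copies of $(K,W^n)$ and $jn$ independent copies of $(K',W^{n'})$ gives the vector $(iu+ju')/(i+j)$. Appending to $K$ an independent variable of entropy $nc$ gives $u+c\mathbf 1$. Both claims follow on taking closures.

We use convexity in the following form. Let $F$ be a random map from $\mathcal W^n$ to a finite set, independent of $W^n$, and let $K=F(W^n)$. Averaging over the finitely many values of $F$ gives
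$$\tfrac1n\big(H(K|Z^n,F)\big)_Z\in U.\tag{1}$$

## 4. The converse

Given $n$ and $K$, write $u_n(K)=(r,s,t,0)+c\mathbf 1$, where
$$nc=H(K|W^n),\quad nr=I(K;W^n),\quad ns=I(K;Y^n|X^n),\quad nt=I(K;X^n|Y^n).$$
Then $0\le s\le a$, $0\le t\le b$ and $r\ge s\vee t$. We find two points of $C$ that differ from $(r,s,t,0)$ only in the first coordinate, one on each side of it.

**A point above.** Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $(K,W^n)$. Take $W=W_J$, which has law $p$, and $E=(K,W^{J-1},J)$. By the chain rule,
$$H(W|E)=\tfrac1n\sum_jH(W_j|K,W^{j-1})=\tfrac1nH(W^n|K)=H(W)-r.$$
Since conditioning reduces entropy,
$$H(Y|X,E)=\tfrac1n\sum_jH(Y_j|K,X^j,Y^{j-1})\ge\tfrac1nH(Y^n|K,X^n)=a-s,$$
and likewise $H(X|Y,E)\ge b-t$. So $\phi(E)=(r,s_0,t_0,0)$ with $s_0\le s$ and $t_0\le t$.

Apply $\phi$ to the four variables $E$, $(E,X)$, $(E,Y)$ and $(E,X,Y)$. Each resulting point has first coordinate at least $r$. Their middle coordinates are, respectively,
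$$(s_0,t_0),\qquad(s_0,b),\qquad(a,t_0),\qquad(a,b).$$
These are the corners of a rectangle containing $(s,t)$. By convexity, $(r',s,t,0)\in S$ for some $r'\ge r$.

**A point below.** We claim that $(s\vee t,s,t,0)\in C$. By symmetry assume $s\le t$. The point $(t,0,t,0)$ lies between the points $0$ and $(b,0,b,0)$ of $P$. The point $(t,t\wedge a,t,0)$ belongs to $P$, with $f=t$. Since $0\le s\le t\wedge a$, the point $(t,s,t,0)$ lies between these two, which proves the claim.

As $s\vee t\le r\le r'$, we conclude that $(r,s,t,0)\in C$. The set $C+\{c\mathbf 1:c\ge0\}$ thus contains every $u_n(K)$. It is closed by (A), so it contains $U$. ∎

## 5. Achievability

By (B), it suffices to show that $P\subseteq U$ and $S\subseteq U$. Below, $p(\cdot)$ and $p(\cdot|\cdot)$ denote the marginal and conditional probabilities of i.i.d. blocks.

**Lemma 1.** *If $V$ is a function of $W$ and $R\ge0$, then $\big(R\wedge H(V|Z)\big)_Z\in U$.*

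The choices $(V,R)=(Y,a)$, $(X,b)$ and $(W,f)$ give the three parts of $P$.

*Proof.* Let $F$ assign independent uniform labels in $\{1,\dots,\lceil2^{nR}\rceil\}$ to the possible values of $V^n$, independently of $W^n$. Put $K=F(V^n)$. Clearly
$$H(K|Z^n,F)\le(nR+1)\wedge nH(V|Z).$$

For the lower bound, write $H(K|Z^n,F)=\mathbb E\log(1/Q)$, where
$$Q=\sum_{v:\,F(v)=F(V^n)}p(v|Z^n).$$
Each $v\ne V^n$ appears in this sum with probability at most $2^{-nR}$. Hence
$$\mathbb E[Q\mid W^n]\le p(V^n|Z^n)+2^{-nR}\le2\big(p(V^n|Z^n)\vee2^{-nR}\big).$$
Jensen's inequality, applied conditionally on $W^n$, gives
$$\frac1nH(K|Z^n,F)\ge\mathbb E\Big[R\wedge\frac1n\log\frac1{p(V^n|Z^n)}\Big]-\frac1n .$$
The variable in brackets lies in $[0,R]$. By the law of large numbers it tends to $R\wedge H(V|Z)$ in probability. So the vectors (1) converge to the claimed point, and $U$ is closed. ∎

**Lemma 2.** *For every finite-valued $E$, we have $\phi(E)\in U$.*

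*Proof.* Put $h=H(E|W)$, so that $\phi(E)=(H(E|Z)-h)_Z$. We generate $E^n$ by a random map, and show that revealing the map lowers all four entropy rates by $h$.

Give each word $k$ in the alphabet of $E^n$ an exponential variable $T_k$ of mean one. Take these variables independent of each other and of $W^n$, and write $T=(T_k)_k$. Put
$$F(w)=\operatorname*{arg\,min}_{k:\,p(k|w)>0}\frac{T_k}{p(k|w)},\qquad K=F(W^n).$$
For fixed $w$, the ratios are independent exponentials whose rates $p(k|w)$ sum to one. So $k$ is the minimizer with probability $p(k|w)$, and the minimum has mean one. Therefore $(K,W^n)$ has the law of $(E^n,W^n)$, and $\mathbb E[T_K/p(K|W^n)]=1$. By Jensen's inequality,
$$\mathbb E\log T_K\le\mathbb E\log p(K|W^n)=-nh.\tag{2}$$

An index that selects so small a value must carry information about $T$. To quantify this, let $q(k)=\Pr(K=k\mid T)=\sum_{w:F(w)=k}p(w)$. This depends on $T$ only through $F$, so
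$$I(K;F)=\mathbb E\log\frac{q(K)}{p(K)}.\tag{3}$$
Fix $0<\alpha<1$. The moment $m_\alpha=\mathbb E\,T_k^{-\alpha}=\int_0^\infty x^{-\alpha}e^{-x}dx$ is finite and does not depend on $n$ or $k$. By (2), (3) and Jensen's inequality,
$$\alpha nh-I(K;F)\ \le\ \mathbb E\log\frac{p(K)\,T_K^{-\alpha}}{q(K)}\ \le\ \log\mathbb E\sum_kp(k)\,T_k^{-\alpha}\ =\ \log m_\alpha.\tag{4}$$
In the second step, $q$ cancels because it is the conditional law of $K$ given $T$.

Since $Z^n$ is a function of $W^n$, which is independent of $F$, we have $I(K;F|Z^n)=I(K,Z^n;F)$. This lies between $I(K;F)$ and $I(K,W^n;F)=H(K|W^n)=nh$. So (4) gives
$$\alpha nh-\log m_\alpha\le I(K;F|Z^n)\le nh.$$
As $\alpha<1$ was arbitrary, $\frac1nI(K;F|Z^n)\to h$. Hence
$$\tfrac1nH(K|Z^n,F)=H(E|Z)-\tfrac1nI(K;F|Z^n)\ \longrightarrow\ H(E|Z)-h$$
for each $Z$. By (1), $\phi(E)\in U$. ∎

This completes the proof of the theorem.

## 6. A by-product

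The same argument describes $U$ without a convex hull.

**Corollary.** *$U$ is the set of vectors*
$$\big(r,\ I(E;Y|X),\ I(E;X|Y),\ 0\big)+c\mathbf 1$$
*with $c\ge0$ and $I(E;Y|X)\vee I(E;X|Y)\le r\le I(E;X,Y)$.*

*Proof.* This set is closed by (A). It contains every $u_n(K)$ by the "point above" step, so it contains $U$.

Conversely, the "point below" step used only that $(s,t)\in[0,a]\times[0,b]$. So each displayed vector with $c=0$ lies between $\phi(E)$ and another point of $C$. The theorem then puts all the displayed vectors in $U$. ∎

In the coordinates $(r-s,\,r-t,\,r)$, with $c$ discarded, this recovers the second formula of [2, Proposition 4(1)] without the coding theorem used there.
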